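# Finitely many jumps suffice: heat kernels, ground states and intrinsic ultracontractivity for all symmetric stable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ generate an arbitrary nondegenerate symmetric $\alpha$-stable process in $\mathbb R^d$. We prove a matching two-sided estimate of its density with no further assumption on the spectral measure. For $-L+V$ with a doubling, not necessarily radial, potential, we obtain two-sided estimates of the heat kernel and the ground state. For these potentials, and for all radially nondecreasing potentials of any growth, the semigroup is intrinsically ultracontractive if and only if $V(x)/\log|x|\to\infty$. This answers a question of Kulczycki and Sztonyk. We also treat the model that motivated their question: $N$ relativistic particles in a trap, here including Coulomb repulsion. The main tool is a convexity argument showing that only boundedly many large jumps matter.

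## 1. Introduction

Let $0<\alpha<2$. Let $\mu$ be a finite symmetric measure on $S^{d-1}$ whose support spans $\mathbb R^d$. Let $X$ be the symmetric stable process with Lévy measure
$$\nu(A)=\int_{S^{d-1}}\int_{\mathbb R}\mathbf 1_A(r\theta)\,|r|^{-1-\alpha}\,dr\,\mu(d\theta),$$
generator $L$ and density $p_t$.

For a locally bounded Borel function $V\ge0$, let $u_t(x,y)$ be the kernel of $T_t=e^{t(L-V)}$. We call $V$ *confining* if $V(x)\to\infty$ as $|x|\to\infty$. Then $-L+V$ has a lowest eigenvalue $\lambda_1$ with a positive eigenfunction $\varphi$, the ground state. The semigroup is *intrinsically ultracontractive* (IU) if $u_t(x,y)\le C_t\varphi(x)\varphi(y)$ for every $t>0$. The matching lower bound then follows [DS, Theorem 3.2].

### 1.1. Previous results

**Densities.** In the isotropic case $p_1(x)\asymp(1+|x|)^{-d-\alpha}$ [BG]. The general case has been studied since Pruitt and Taylor [PT]; see [GH, Hi, Wa, BS]. Watanabe [Wa] related the decay of $p_1$ to the fractal dimensions of $\mu$. He also found the asymptotic orders when $\mu$ is absolutely continuous, finitely supported, or a mixture of the two. Knopova [Kn] bounds general Lévy densities by infinite convolution series, with different kernels above and below. Palö Forsström and Steif [FS] express tail probabilities of dilated sets through the number of jumps needed to reach them. To our knowledge, no matching pointwise estimate was known for general $\mu$.

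**Schrödinger operators.** Ground state estimates and IU criteria are known for one relativistic particle [KSi], for the isotropic stable process [KK], and for broad classes of jump densities [KL, CW, KSc]. Global heat kernel estimates for the isotropic stable operator with radial doubling potentials are in [CKW]. The recent preprint [G], which we know only from excerpts, concerns a class of processes with state-dependent jumps.

The sharp results for jump densities rest on the principle that one large jump dominates two. This principle fails for singular Lévy measures. Kulczycki and Sztonyk [KSz] treated one such operator, the cylindrical fractional Laplacian in the plane. Their potentials are confining and satisfy

**(A)** $V(x)=q(|x|)$, with $q$ continuous, nondecreasing, and $q(r+1)\le C(1+q(r))$.

They asked for ground state estimates and IU conditions for general symmetric stable operators in $\mathbb R^d$. They named the $N$-particle relativistic operator as their main motivation.

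### 1.2. Results

Let $m$ be the probability measure
$$m(A)=\frac1\kappa\int_{S^{d-1}}\int_{\mathbb R}\mathbf 1_A(r\theta)\,(1\vee|r|)^{-1-\alpha}\,dr\,\mu(d\theta),$$
where $\kappa$ is the normalizing constant. Let $S_k=\xi_1+\dots+\xi_k$ be the random walk with step law $m$.

**Theorem 1.** *For all $t>0$ and $x\in\mathbb R^d$,*
$$p_t(x)\asymp t^{-d/\alpha}\,m^{*d}\big(B(t^{-1/\alpha}x,1)\big).$$

The cylindrical process shows that the convolution power $d$ cannot be lowered.

Put $W=1+V$. We use two classes of potentials.

**(D)** There is $K\ge1$ such that $W(ax+by)\le K\max\{W(x),W(y)\}$ for all $x,y$ and all $|a|,|b|\le1$.

**(R)** $W(x)\asymp q(|x|)$ for a nondecreasing function $q:[0,\infty)\to[1,\infty)$.

Class (D) contains all $W\asymp\sum_jq_j(|A_jx|)$, where the sum is finite, the $A_j$ are linear maps, and the $q_j\ge1$ are nondecreasing with $q_j(2r)\le Cq_j(r)$. Class (R) contains (A) and imposes no growth or continuity condition.

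Fix $n=\binom{2d+2}{d+1}$ and define
$$g_t(x,y)=t^{-d/\alpha}\sum_{k=0}^n\mathbb E\Big[\prod_{i=0}^k\frac1{1+tV(x+t^{1/\alpha}S_i)};\ |x+t^{1/\alpha}S_k-y|<t^{1/\alpha}\Big].$$
This is a finite sum of explicit integrals. We have not tried to optimize $n$.

**Theorem 2.** *Assume (D). For $0<t\le1$ and all $x,y$,*
$$c\int g_t(x,z)\,e^{-CtV(z)}\,g_t(y,z)\,dz\le u_t(x,y)\le C\int g_t(x,z)\,e^{-tV(z)/7}\,g_t(y,z)\,dz .$$

**Theorem 3.** *Let $V$ be confining and satisfy (D). Then, whether or not IU holds,*
$$\varphi(x)\asymp\sum_{k=0}^n\mathbb E\Big[\prod_{i=0}^k\frac1{W(x+S_i)};\ |x+S_k|<1\Big].\tag{1.1}$$
*Suppose in addition that (R) holds and $\mu$ has finite support. Then*
$$\varphi(x)\asymp\sum_{\mathcal B}\ \prod_{i=1}^d\frac1{(1+|r_i|)^{1+\alpha}\,q(|r_i|)},\tag{1.2}$$
*where $\mathcal B$ runs over the bases of $\mathbb R^d$ contained in $\operatorname{supp}\mu$, and $r_1,\dots,r_d$ are the coordinates of $x$ in $\mathcal B$.*

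A restriction such as (D) is needed here. Section 7 gives a potential in (A) for which (1.1) fails with every value of $n$. We do not give a ground state formula for general $\mu$ outside (D). The IU criterion needs no such restriction.

**Theorem 4.** *Let $V$ be confining and satisfy (D) or (R). Then $T_t$ is IU if and only if $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.*

Finally, consider on $L^2(\mathbb R^{3N})$ the form sum
$$H=\sum_{i=1}^N\Big(\sqrt{-\Delta_{x_i}+M_i^2}-M_i\Big)+U(x)+\sum_{i<j}\frac{\gamma_{ij}}{|x_i-x_j|},\qquad M_i>0,\quad\gamma_{ij}\ge0 .$$
Assume that $U\ge0$ is continuous and confining, and that $1+U(y)\le K(1+U(x))$ for $|x-y|\le1$. Call $U$ *monotone* if the same inequality holds whenever $|y_i|\le|x_i|$ for all $i$. For a permutation $\pi$, let $x^{\pi,k}$ be $x$ with the particles $\pi(1),\dots,\pi(k)$ moved to the origin.

**Theorem 5.** *(i) If $U$ is monotone, the ground state of $H$ satisfies*
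$$\varphi(x)\asymp\prod_{i=1}^N\frac{e^{-M_i|x_i|}}{(1+|x_i|)^{5/2}}\ \sum_\pi\prod_{k=0}^{N-1}\frac1{1+U(x^{\pi,k})}$$
*on the set where $|x_i-x_j|\ge1$ for all pairs with $\gamma_{ij}>0$. The upper bound holds everywhere.*

*(ii) If $U$ is monotone or polynomially bounded, then $e^{-tH}$ is IU if and only if $U(x)/|x|\to\infty$.*

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Inequalities between measures hold on all Borel sets, and $|A|$ is Lebesgue measure. Put $\mathcal E_t=\exp(-\int_0^tV(X_u)\,du)$.

We use the following standard facts; see [DC] and [KSz, Section 1]. We have $T_tf(x)=\mathbb E^x[\mathcal E_tf(X_t)]$. The kernel $u_t$ is symmetric and continuous, and $0<u_t(x,y)\le p_t(y-x)\le Ct^{-d/\alpha}$. For confining $V$, the function $\varphi$ is bounded, continuous and positive, and $e^{\lambda_1t}\mathcal E_t\varphi(X_t)$ is a martingale. In particular $T_t\varphi\le\varphi$.

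We use the usual splitting into small and large jumps,
$$X_t=x+Y_t+Z_t,\qquad Z_t=S_{\Pi_t}.$$
Here $\Pi$ is a Poisson process of rate $\kappa$, and $Y$ is an independent symmetric Lévy process with Lévy measure $\nu-\kappa m$. The jumps of $Y$ are bounded. Hence $Y_t^*=\sup_{u\le t}|Y_u|$ has all exponential moments, and $\mathbb P(Y^*_t>\eta)\le Ct\eta^{-2}$ by Doob's inequality. Restricting to $\{\Pi_t=0\}$ shows that $Y_t$ has a density bounded by $Ce^{\kappa t}t^{-d/\alpha}$.

**Lemma 2.1.** *There is $C_1$ such that, for $r\ge1$ and $A\subset B(0,r)$,*
$$\mathbb P\big(S_d\in A,\ |\xi_1|+\dots+|\xi_d|\le C_1r\big)\ge c\,r^{-d(1+\alpha)}|A| .$$

*Proof.* For some $\delta>0$, the matrices $\Theta=(\theta_1,\dots,\theta_d)$ with $|\det\Theta|\ge\delta$ have positive $\mu^{\otimes d}$-measure. For these matrices, $\Theta^{-1}A\subset B(0,Cr)$ and $|\Theta^{-1}A|\ge|A|$. On $B(0,Cr)$ the joint density of the $d$ radial variables is at least $cr^{-d(1+\alpha)}$. ∎

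## 3. Deleting jumps

For a nonempty closed convex set $D=-D\subset(\mathbb R^d)^k$, put
$$m_D(A)=\mathbb P\big((\xi_1,\dots,\xi_k)\in D,\ S_k\in A\big).$$
We think of $D$ as a constraint on a block of $k$ steps.

The next lemma is a version of Carathéodory's theorem for measures: out of $d+1$ blocks, one can be deleted. Its proof uses Khinchine's representation of a unimodal law as a mixture of uniform laws, which Kanter [Ka] applied to stable laws.

**Lemma 3.1.** *Let $D_j\subset(\mathbb R^d)^{k_j}$, $0\le j\le d$, be such sets, and let $k=\sum_jk_j$. Then*
$$m_{D_0}*\dots*m_{D_d}\le(d+1)^{(1+\alpha)k}\sum_{j=0}^d\ \mathop{*}_{l\ne j}m_{(d+1)D_l}.$$

*Proof.* A step has the law of $u\rho\theta$, with independent factors: $u$ is uniform on $[-1,1]$, $\mathbb P(\rho>r)=r^{-\alpha}$ for $r\ge1$, and $\theta$ has law proportional to $\mu$. Write the steps of block $j$ as $u^j_iv^j_i$, where $v=\rho\theta$, and condition on all the $v^j_i$. Put
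$$\Delta_j=\{u\in[-1,1]^{k_j}:(u_iv^j_i)_i\in D_j\},\qquad\pi_ju=\sum_iu_iv_i^j,\qquad\Gamma_j=\pi_j\Delta_j .$$
The sets $\Delta_j$ and $\Gamma_j$ are compact, convex and symmetric.

Among the bases of the span of $\bigcup_j\Gamma_j$ that consist of vectors in this union, choose one of maximal volume. By Cramer's rule, every vector in the union has coordinates of modulus at most $1$. The basis has at most $d$ elements, so it can be drawn from $d$ of the $d+1$ sets. If $\Gamma_j$ is the omitted set, then
$$\Gamma_j\subset\sum_{l\ne j}d\,\Gamma_l .$$

Fix $u^j\in\Delta_j$ and write $\pi_ju^j=\sum_{l\ne j}\pi_lw^l$ with $w^l\in d\,\Delta_l$. The translations $u^l\mapsto u^l+w^l$ preserve Lebesgue measure and map $\Delta_l$ into $(d+1)\Delta_l$. Now integrate over $u^j$. The conditional probability that all constraints hold and the total sum lies in $A$ is at most
$$\sum_{j=0}^d2^{-(k-k_j)}\Big|\Big\{(u^l)_{l\ne j}\in\prod_{l\ne j}(d+1)\Delta_l:\ \sum_{l\ne j}\pi_lu^l\in A\Big\}\Big| .$$

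Rescale the $u^l$ by $d+1$ and remove the conditioning. The $j$th term becomes $(d+1)^{k-k_j}$ times $(*_{l\ne j}m_{(d+1)D_l})(A)$, computed with steps $(d+1)\xi_i$ in place of $\xi_i$. The law of $(d+1)\xi_i$ is at most $(d+1)^\alpha m$. ∎

Let $m_{[\rho]}$ be the restriction of $m$ to $\{|z|\le\rho\}$. Blocks of one step give
$$m_{[\rho]}^{*(d+1)}\le C\,m_{[(d+1)\rho]}^{*d},\qquad0<\rho\le\infty.\tag{3.1}$$

With a potential, the blocks must be chosen so that deleting one does not raise the potential along the rest of the path. In a real sequence $(s_i)$, call indices $t_0<\dots<t_r$ an *ascending chain* if $s_{t_j}\le s_i$ whenever $t_j\le i\le t_r$. Call them a *descending chain* if $s_{t_j}\le s_i$ whenever $t_0\le i\le t_j$.

**Lemma 3.2.** *A finite sequence with at least $\binom{a+b}a$ terms has an ascending chain of $a+1$ indices or a descending chain of $b+1$ indices.*

*Proof.* We use the Erdős–Szekeres recursion. The cases $a=0$ and $b=0$ are trivial. Otherwise take a minimal term. It has at least $\binom{a+b-1}{a-1}$ terms to its right, or at least $\binom{a+b-1}a$ terms to its left. Apply induction to that side. The minimal term extends any ascending chain on its right and any descending chain on its left. ∎

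For a Borel function $W\ge1$, define the kernels
$$G_k(x,A)=\mathbb E\Big[\prod_{i=0}^kW(x+S_i)^{-1};\ x+S_k\in A\Big],\qquad G=\sum_{k=0}^nG_k .$$
They are symmetric with respect to Lebesgue measure.

**Proposition 3.3.** *If $W$ satisfies (D) and $\Lambda=\inf W\ge1$, then $G_{n+1}\le C\Lambda^{-1}G$, where $C=C(d,\alpha,K)$.*

*Proof.* **Step 1: convex level sets.** Let $\mathcal S=\{2^j\Lambda:j\ge1\}$. For $s\in\mathcal S$, let $Q_s$ be the closed convex hull of $\{W\le s\}\cup-\{W\le s\}$.

By (D) and Carathéodory's theorem, $W\le K^ds$ on the convex hull. Its closure lies in twice the hull. Since $W(2y)\le KW(y)$, we get $W\le C_as$ on $aQ_s$ for each $a\ge1$. Therefore
$$\frac1W\le2\sum_{s\in\mathcal S}\frac{\mathbf 1_{Q_s}}s,\qquad\sum_{s\in\mathcal S}\frac{\mathbf 1_{aQ_s}}s\le\frac{2C_a}W,\qquad\sum_{s\in\mathcal S}\frac1s=\frac1\Lambda.\tag{3.2}$$

Write $y_i=x+S_i$. For $\mathbf s=(s_0,\dots,s_k)\in\mathcal S^{k+1}$, put
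$$P^a_{\mathbf s}(x,A)=\mathbb P\big(y_i\in aQ_{s_i}\text{ for }0\le i\le k,\ y_k\in A\big).$$
Let $a=1+2(d+1)^2$. We claim that for each $\mathbf s\in\mathcal S^{n+2}$,
$$P^1_{\mathbf s}\le C\sum_IP^a_{\mathbf s\setminus I}.\tag{3.3}$$
Here $I$ runs over the nonempty proper subintervals of $\{0,\dots,n+1\}$, and $\mathbf s\setminus I$ is $\mathbf s$ with those entries deleted.

Given (3.3), divide by $s_0\cdots s_{n+1}$ and sum over $\mathbf s$. By (3.2) we obtain $G_{n+1}\le C\sum_I\Lambda^{-|I|}G_{n+1-|I|}$, which proves the proposition.

**Step 2: ascending chains.** By Lemma 3.2, $\mathbf s$ has a chain $t_0<\dots<t_{d+1}$. Suppose it is ascending. For $0\le j\le d$, let $I_j=\{t_j+1,\dots,t_{j+1}\}$ and
$$D_j=\{(z_i)_{i\in I_j}:\ z_{t_j+1}+\dots+z_i\in2Q_{s_i}\text{ for all }i\in I_j\}.$$
We have $Q_{s_{t_j}}\subset Q_{s_i}$ for $i\in I_j$. So the event defining $P^1_{\mathbf s}(x,A)$ implies $(\xi_i)_{i\in I_j}\in D_j$ for every $j$. It also implies the event
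$$F=\{y_i\in Q_{s_i}\text{ for }i\le t_0\text{ and for }i>t_{d+1};\ y_{n+1}\in A\}.$$

The event $F$ depends on the steps in the blocks only through their total sum. Condition on the other steps and apply Lemma 3.1. We obtain a sum over $j$ of probabilities for the walk with block $j$ deleted. In the $j$th term, $F$ holds and each remaining block $l$ lies in $(d+1)D_l$.

Keep the original labels. For $i\in I_l$, the new position with label $i$ is the sum of $y_{t_0}$, the totals of the remaining earlier blocks, and a partial sum of block $l$. It therefore belongs to
$$Q_{s_{t_0}}+\sum_{l'<l}2(d+1)Q_{s_{t_{l'+1}}}+2(d+1)Q_{s_i}.$$
By the chain property, this set lies in $aQ_{s_i}$. So the $j$th probability is at most $P^a_{\mathbf s\setminus I_j}(x,A)$.

**Step 3: descending chains.** Now take $I_j=\{t_j,\dots,t_{j+1}-1\}$. Constrain the steps $z_{i+1}$, $i\in I_j$, by $z_{i+1}+\dots+z_{t_{j+1}}\in2Q_{s_i}$. In $F$, impose the level conditions for $i<t_0$ and $i\ge t_{d+1}$. The argument of Step 2 applies, with positions computed backwards from $y_{t_{d+1}}$. ∎

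By the Markov property, $G_k\le C\Lambda^{-1}\sum_{j=k-n-1}^{k-1}G_j$ for all $k>n$. Also $G_kG_l\le G_{k+l}$. Hence
$$G_k\le C_kG\quad\text{for every }k,\qquad G^2\le CG.\tag{3.4}$$
Summing the recursion over $k$ shows that there is $\Lambda_0=\Lambda_0(d,\alpha,K)\ge1$ such that
$$\sum_{k\ge0}G_k\le2G\qquad\text{whenever }\inf W\ge\Lambda_0.\tag{3.5}$$

## 4. Proofs of Theorems 1–3

Assume (D), and write $g(x,y)=g_1(x,y)=G(x,B(y,1))$. Until the proof of Theorem 3, constants depend on $V$ only through $K$ and an upper bound for $\sup_{B(0,1)}W$.

With $\beta=\log_2K$, condition (D) gives
$$W(x+z)\le C(1+|z|)^\beta W(x).\tag{4.1}$$
Put $\beta'=d(1+\alpha+\beta)$. Append $d$ steps to a path ending in $B(y,r)$, and use Lemma 2.1 and (4.1). For $r\ge1$ and $A\subset B(y,r)$, this gives
$$\sum_{k=d}^{n+d}G_k(x,A)\ge c\,r^{-\beta'}W(y)^{-d}\,|A|\,G(x,B(y,r)).\tag{4.2}$$
Taking $A=B(y,1)$ and using (3.4),
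$$G(x,B(y,r))\le Cr^{\beta'}W(y)^d\,g(x,y).\tag{4.3}$$

Let $u^{V/2}_t$ be the heat kernel for the potential $V/2$.

**Lemma 4.1.** *Uniformly for $t$ in a compact subset of $(0,\infty)$,*
$$c\,e^{-CW(y)}g(x,y)\le u_t(x,y)\le u^{V/2}_t(x,y)\le CW(y)^{d+1}g(x,y).$$

*Proof.* Let $A\subset B(y,1)$ be a ball centred at $y$. We estimate the integrals of the kernels over $A$, and then shrink $A$ to $y$.

*Lower bound.* Choose $r\ge2$ with $\mathbb P(Y_t^*\le r-1)\ge\frac12$. On this event, $V(X_u)\le CW(x+Z_u)$ for $u\le t$.

For $d\le k\le n+d$, consider paths on which $Z$ makes exactly $k$ jumps and stays at $S_i$ for time at most $t/((n+d)W(x+S_i))$, for each $i<k$. If also $X_t\in A$, then $\mathcal E_t\ge ce^{-CW(y)}$. Integrating over the holding times gives
$$T_t\mathbf 1_A(x)\ge c\,e^{-CW(y)}\inf_{|v|\le r-1}\sum_{k=d}^{n+d}G_k(x,A-v).$$
Now apply (4.2), and absorb $W(y)^{-d}$ into the exponential.

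*Upper bound.* Condition on $Y$. Put $\zeta=1+Y^*_t$ and $\widetilde W=\Lambda_0+c\zeta^{-\beta}W$. The function $\widetilde W$ satisfies (D) with the same $K$. For small $c$, (4.1) gives
$$\tfrac12V(X_u)\ge\kappa\widetilde W(x+Z_u)-C,\qquad u\le t.$$
On $\{\Pi_t=k\}$, discard the killing after the last jump and integrate each earlier holding time over $(0,\infty)$. By (3.5) applied to $\widetilde W$,
$$\begin{aligned}\mathbb E^x\big[\mathcal E_t^{1/2};X_t\in A\,\big|\,Y\big]&\le C\sum_{k\ge0}\mathbb E\Big[\prod_{i<k}\widetilde W(x+S_i)^{-1};\ x+S_k+Y_t\in A\,\Big|\,Y\Big]\\&\le C\zeta^{n\beta}\int G(x,dz)\,W(z)\,\mathbf 1_A(z+Y_t).\end{aligned}$$

For every $b>0$ we have $\mathbb E[\zeta^b;\ z+Y_t\in A]\le C_b|A|$. Indeed, $\zeta\le\zeta'+\zeta''$, where $\zeta'$ and $\zeta''$ are the analogous quantities for the increments on the two halves of $[0,t]$. Each has all moments and is independent of the increment over the other half, which has a bounded density.

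On $\{z+Y_t\in A\}$ we also have $|y-z|\le\zeta$. Consequently, for every $b>0$,
$$u^{V/2}_t(x,y)\le C_b\int G(x,dz)\,W(z)\,(1+|y-z|)^{-b}.$$
Take $b>\beta+\beta'$, split into dyadic annuli around $y$, and use (4.1) and (4.3). ∎

**Proof of Theorem 1.** For $V=0$, Lemma 4.1 gives $p_1(x)\asymp\sum_{k\le n}m^{*k}(B(x,1))$. This sum is at least $m^{*d}(B(x,1))$. By (4.2) it is at most $C\sum_{k=d}^{n+d}m^{*k}(B(x,1))$, which by (3.1) is at most $Cm^{*d}(B(x,1))$. Scaling gives all $t$. ∎

**Proof of Theorem 2.** For $t=1$, the lower bound follows from Lemma 4.1 and $u_1(x,y)=\int u_{1/2}(x,z)u_{1/2}(y,z)\,dz$.

For any $t>0$, Jensen's inequality gives
$$\mathcal E_t\le\mathcal E_t^{1/2}\,\frac3t\int_{t/3}^{2t/3}e^{-tV(X_a)/6}\,da .$$
By the Markov property and Lemma 4.1,
$$\begin{aligned}u_t(x,y)&\le\frac3t\int_{t/3}^{2t/3}\!\!\int u^{V/2}_a(x,z)\,e^{-tV(z)/6}\,u^{V/2}_{t-a}(y,z)\,dz\,da\\&\le C_t\int g(x,z)\,e^{-tV(z)/7}\,g(y,z)\,dz.\end{aligned}\tag{4.4}$$
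This proves the theorem for $t=1$.

For $t\le1$, put $V_t(x)=tV(t^{1/\alpha}x)$. Then $1+V_t$ satisfies (D) with the same $K$, and $\sup_{B(0,1)}(1+V_t)\le\sup_{B(0,1)}W$. Apply the case $t=1$ to $V_t$, and use
$$u_t(x,y)=t^{-d/\alpha}u_1^{V_t}(t^{-1/\alpha}x,t^{-1/\alpha}y).\qquad∎$$

**Proof of Theorem 3.** Let $B=B(0,1)$ and $h=G\mathbf 1_B$, the right side of (1.1). Lemma 4.1 and Fubini's theorem give
$$\varphi(x)\ge T_1\varphi(x)\ge c\int_{B(0,2)}g(x,y)\,dy\ge c\,h(x).$$

For the upper bound, (4.3) with $y=0$ gives
$$g(x,z)\le C(1+|z|)^{\beta'}h(x).\tag{4.5}$$
Translating the whole path gives $h(x+z)\le CG(x,B(0,2))\le Ch(x)$ for $|z|\le1$. Also $Gh\le Ch$ by (3.4).

The operator with kernel $g$ is $\mathbf gf=G(\mathbf 1_B*f)$, and its adjoint is $\mathbf g^*f=\mathbf 1_B*Gf$. So both operators map $h$ to at most $Ch$, and $1$ to at most $C$. By (4.4),
$$\varphi\le C\,\mathbf g\big(e^{-V/7}\mathbf g^*\varphi\big).$$
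The part of the $z$-integral over $|z|\le R$ is at most $C_Rh$, by (4.5). The remaining part is $J\varphi$, where $J$ is a positive operator. For large $R$ we have $Jh\le h/2$ and $J1\le1/2$. Iterating $\varphi\le C_Rh+J\varphi$ gives $\varphi\le2C_Rh$. This proves (1.1).

For (1.2), note that $q$ is doubling, by (D). Put $f(r)=(1+|r|)^{-1-\alpha}/q(|r|)$, $F_{\mathcal B}(x)=\prod_if(r_i)$ and $F=\sum_{\mathcal B}F_{\mathcal B}$.

Let the walk cancel the coordinates of $x$ in $\mathcal B$ in decreasing order of modulus, each to within $1/d$. Just before it cancels $r_i$, we have $W\le Cq(|r_i|)$. Hence $h\ge G_d\mathbf 1_B\ge cF_{\mathcal B}$.

Conversely, it suffices to show $m*F\le CWF$. Induction on $k$ then gives $G_k\mathbf 1_B\le C_kF$. Let $\theta\in\operatorname{supp}\mu$ have coordinates $b_i$ in $\mathcal B$, and consider
$$\int_{\mathbb R}(1\vee|r|)^{-1-\alpha}\prod_if(r_i+rb_i)\,dr .$$
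For a large constant $A$ and $|r|>A(1+|x|)$, we have $|r_i+rb_i|\ge|r_i|$ for all $i$. This range contributes at most $CF_{\mathcal B}(x)$. The rest is at most
$$CW(x)\int f(r)\prod_if(r_i+rb_i)\,dr.$$

Partition $\mathbb R$ according to the nearest zero $r^*$ of the nonconstant functions among $r$ and $r_i+rb_i$. On the cell of $r^*$, each of these functions has modulus at least half its modulus at $r^*$. Integrate one factor whose argument is nonconstant and vanishes at $r^*$, and bound the others by $C$ times their values at $r^*$. The result is at most $CF_{\mathcal B'}(x)$, where $\mathcal B'$ is either $\mathcal B$ or $\mathcal B$ with one vector exchanged for $\theta$. ∎

## 5. Intrinsic ultracontractivity

### 5.1. Necessity, and sufficiency under (D)

Suppose IU holds. For small $t>0$,
$$c_t\exp\big(-t\sup\nolimits_{B(x,1)}V\big)\le T_t\mathbf 1_{B(x,1)}(x)\le C_t\varphi(x).$$
So the left side is square integrable in $x$.

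Suppose $V(x_j)\le A\log|x_j|$ with $|x_j|\to\infty$. Under either (D) or (R), $V\le C\log|x_j|$ on the $2$-neighbourhood of the segment $[0,x_j/2]$. The integral of the square is then at least $c_t|x_j|^{1-2Ct}$. For small $t$ this is a contradiction.

Conversely, assume (D) and $V(x)/\log|x|\to\infty$. By (4.4), (4.5) and Theorem 3,
$$u_t(x,y)\le C_t\,\varphi(x)\varphi(y)\int(1+|z|)^{2\beta'}e^{-tV(z)/7}\,dz,$$
and the integral is finite.

### 5.2. A general criterion

The next lemma applies to any symmetric Lévy process with bounded densities, any $V\ge0$, and any bounded $\varphi\ge0$ with $T_t\varphi=e^{-\lambda_1t}\varphi$. Let $E(s)$ be increasing closed sets whose union has full measure. Let $\sigma(s)$ be the entrance time of $E(s)$.

**Lemma 5.1.** *Suppose there is $C_0>0$ such that, for every $A>0$, all sufficiently large $s$, and all $t\in[s^{-1/2},1]$:*

*(a) $\varphi\ge e^{-C_0s}$ on $E(s)$;*

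*(b) $\mathbb E^x[\mathcal E_t;\ \sigma(s)>t]\le e^{-Ast}$ for all $x$;*

*(c) $\mathbb E^x[\mathcal E_t\varphi(X_t);\ \sigma(s)>t]\le e^{-Ast}\varphi(x)$ for $x\in E(2s)$.*

*Then the semigroup is IU.*

*Proof.* Since $u_{3t}(x,y)\le\|p_t\|_\infty T_t1(x)T_t1(y)$, it suffices to prove $T_t1(x)\le C_t\varphi(x)$ for $t\le1$ and $x\in\bigcup_sE(s)$.

Put $\sigma_k=\sigma(2^k)$, so that $\sigma_k=0$ for large $k$. Let $\widetilde{\mathbb P}^x$ be the Doob transform with density process $e^{\lambda_1u}\mathcal E_u\varphi(X_u)/\varphi(x)$.

For $j\ge k$, let $t_j=\frac t82^{(k-j)/2}$. Then $\sum_{j\ge k}t_j<t/2$, and $t_j\ge2^{-j/2}$ if $k$ is large. If $\sigma_k>t/2$, then some $j\ge k$ has $\sigma_{j+1}\le t/2$ and $\sigma_j>\sigma_{j+1}+t_j$. By (c) and the strong Markov property,
$$\widetilde{\mathbb P}^x(\sigma_k>t/2)\le e^{\lambda_1}\sum_{j\ge k}\exp\big(-\tfrac{At}82^{(j+k)/2}\big)\le e^{-2C_02^k}.$$
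Here we take $A=32C_0/t$ and $k\ge k_0$, with $k_0$ independent of $x$. By (a) and optional stopping, for $k\ge k_0$,
$$\mathbb E^x[\mathcal E_{\sigma_k};\sigma_k\le t]\le e^{C_02^k}\varphi(x),\qquad\mathbb E^x[\mathcal E_{\sigma_k};t/2<\sigma_k\le t]\le e^{-C_02^k}\varphi(x).$$

Every path satisfies $\sigma_{k_0}\le t$, or $\sigma_k\le t<\sigma_{k-1}$ for some $k>k_0$. In the second case, if $\sigma_k\le t/2$, apply (b) with $s=2^{k-1}$ to the interval of length $t/2$ following $\sigma_k$. This gives
$$\frac{T_t1(x)}{\varphi(x)}\le e^{C_02^{k_0}}+\sum_{k>k_0}\Big(e^{-C_02^k}+e^{C_02^k-At2^{k-2}}\Big)<\infty.\qquad∎$$

### 5.3. Sufficiency under (R)

Add a constant to $V$ and multiply $q$ by a constant, so that $q(|x|)\le V(x)\le Kq(|x|)$. Assume $q(r)/\log r\to\infty$. For large $s$, put
$$w=\sup\{r:q(r)\le s^3\},\quad\eta=s^{-9/\alpha},\quad R=\min\{e^s,w-\eta\},\quad E(s)=\{|x|\le R\}.$$
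These sets increase to $\mathbb R^d$. We have $V\le Ks^3$ on $\{|x|<w\}$ and $V\ge s^3$ on $\{|x|>w\}$. We verify the hypotheses of Lemma 5.1.

**Step 1: fast paths.** With probability at least $1/2$, $Y^*_{\eta^3}\le\eta/4$. For fixed $k$, $\mathbb P(\Pi_{\eta^3}=k)\ge s^{-C}$. Also $s^3\eta^3\le1$. So $\varphi\ge T_{\eta^3}\varphi$ gives, for every fixed $l$,
$$\varphi(y)\ge s^{-C}\inf_{|v|\le\eta/4}\sum_{k\le l}\mathbb E\Big[\varphi(y+S_k+v);\ \max_{0\le i\le k}|y+S_i|\le w-\tfrac\eta2\Big].\tag{5.1}$$

**Step 2: condition (a).** By nondegeneracy, there is $\delta\in(0,\frac12)$ with $\mu\{\theta:|\theta\cdot e|\ge\delta\}\ge\delta$ for every unit vector $e$. Take $e=y/|y|$. An inward step from $y$ in such a direction, of length between $\delta|y|/2$ and $\delta|y|$, multiplies $|y|$ by at most $\gamma=(1-\delta^2/2)^{1/2}$. Hence
$$\mathbb P(|y+\xi_1|\le\gamma r)\ge cr^{-\alpha}\qquad\text{for }r\ge10,\ |y|\le r.$$
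(If $|y|\le r/2$, any step of length at most $1$ will do.)

Starting in $E(s)$, a bounded number of such steps brings the walk into $B(0,R/(2+2C_1))$. By Lemma 2.1, $d$ more steps bring it into $B(0,1)$. This route stays in $E(s)$ and has probability at least $R^{-C}$. Since $R\le e^s$, (5.1) gives (a).

Call a quantity *negligible* if, for every $A$, it is at most $e^{-As}$ for large $s$, uniformly in the other variables. Since $t\le1$ and (a) holds, negligible terms are harmless in (b) and (c).

**Step 3: the outer region.** Let $\Sigma=\{w-\eta<|x|\le w\}$. Theorem 1 and Fubini's theorem give $\mathbb P^x(X_1\in D)\le C\sup_y|D\cap B(y,1)|$ for Borel sets $D$. A spherical shell of thickness $\varepsilon$ meets any unit ball in volume at most $C\varepsilon$. So, by scaling,
$$\mathbb P^x(X_u\in\Sigma)\le C\min\{1,\eta u^{-1/\alpha}\}\le C\eta^{\alpha/2}u^{-1/2}.$$
Thus $\sup_x\mathbb E^x\int_0^1s^3\mathbf 1_\Sigma(X_u)\,du\le Cs^{-3/2}\le\frac12$. By Khasminskii's lemma, the exponential of this integral has expectation at most $2$.

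Let $\ell_t$ be the time spent in $\{|x|>w-\eta\}$ up to time $t$. Since $V+s^3\mathbf 1_\Sigma\ge s^3$ on that set,
$$\mathbb E^x[\mathcal E_t;\ \ell_t>1/s]\le2e^{-s^2},\tag{5.2}$$
which is negligible.

If $R=w-\eta$, then $\sigma(s)>t$ forces $\ell_t=t>1/s$, so (b) and (c) follow. From now on let $R=e^s<w-\eta$. Outside $E(s)$ we have $V\ge\omega s$, where $\omega=q(e^s)/s\to\infty$. This gives (b). It remains to prove (c).

**Step 4: replacing a slow path by a fast one.** Call a jump *long* if its length exceeds $e^{s/4}$. For $1/s\le\tau\le1$ and $e^s\le|y|\le w-\eta$, put
$$I_\tau(y)=\mathbb E^y\big[\varphi(X_\tau);\ |X_\tau|\le w-\eta,\ \text{no long jump in }(0,\tau]\big].$$
We claim that
$$I_\tau(y)\le s^C\varphi(y)+\text{negligible}.\tag{5.3}$$

Put $\rho=e^{s/3}$ and $\varepsilon=1/(12\log(d+1))$. The events $\{\Pi_\tau>\varepsilon s\}$ and $\{|Y_\tau|>s\}$ have negligible probability, so we discard them. By repeated use of (3.1), the law of $Z_\tau$ on the remaining event with no long jump is at most
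$$\sum_{k\le\varepsilon s}\frac{\kappa^k}{k!}\,m_{[e^{s/4}]}^{*k}\le C\sum_{k\le d}m_{[\rho]}^{*k}.$$

The density of $Y_\tau$ is at most $Cs^{d/\alpha}$. By Lemma 2.1, for each $|v|\le\eta/4$, the law of $Y_\tau-v$ on $\{|Y_\tau|\le s\}$ is at most $s^Cm_{[\rho]}^{*d}$. Therefore, for each such $v$,
$$I_\tau(y)\le s^C\sum_{k\le2d}\mathbb E\Big[\varphi(y+S_k+v);\ |y+S_k|\le w-\tfrac{3\eta}4,\ \max_{i\le k}|\xi_i|\le\rho\Big]+\text{negligible}.$$

Reorder the steps so that those with $\xi_i\cdot y\le0$ come first. The new partial sums satisfy $S_i'\cdot y\le\max\{0,S_k\cdot y\}$. Since $w>e^s$,
$$|y+S'_i|^2\le\max\{|y|^2,|y+S_k|^2\}+(2d\rho)^2\le\big(w-\tfrac{3\eta}4\big)^2+4d^2e^{2s/3}\le\big(w-\tfrac\eta2\big)^2 .$$
The steps are exchangeable. So each expectation above is at most $k!$ times the corresponding expectation in (5.1). Taking the infimum over $v$ proves (5.3).

**Step 5: condition (c).** Let $x\in E(2s)$, and fix an integer $b>8C_0/\alpha$. Paths with $\sigma(s)>t$ and at least $b$ long jumps in $[0,t]$ contribute at most
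$$Ce^{-\omega st}e^{-b\alpha s/4}\le Ce^{-\omega st}\varphi(x).$$
By (5.2), it remains to treat paths with fewer than $b$ long jumps and $\ell_t\le1/s$.

Divide $(0,t]$ into $b$ equal intervals. One of them contains no long jump. Its first and last thirds have length $t/(3b)\ge2/s$. In each of these thirds the path spends time at least $1/s$ in $\{|x|\le w-\eta\}$. Consider the pairs $(a,a')\in[0,t]^2$ such that
$$a'-a\ge\frac t{3b},\qquad|X_a|,|X_{a'}|\le w-\eta,\qquad\text{there is no long jump in }(a,a'].$$
These pairs form a set of measure at least $s^{-2}$.

Integrate over such pairs, and use $V\ge\omega s$ along the path during $[a,a']$. Then apply the Markov property at $a'$ and at $a$, together with $T_u\varphi\le\varphi$ and (5.3). The contribution of these paths is at most
$$s^2e^{-\omega st/(3b)}\sup_{a,a'}\mathbb E^x\big[\mathcal E_aI_{a'-a}(X_a);\ e^s\le|X_a|\le w-\eta\big]\le s^Ce^{-\omega st/(3b)}\varphi(x)+\text{negligible}.$$
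Since $st\ge s^{1/2}$ and $\omega\to\infty$, condition (c) follows. This completes the proof of Theorem 4. ∎

## 6. Proof of Theorem 5

In this section $W=1+U$, and $V$ is the full potential, including the Coulomb terms. The process $X=(X^1,\dots,X^N)$ has independent components with bounded densities.

Since $0\le V\in L^1_{\rm loc}$ and $V\ge U$, the Feynman–Kac formula holds and the semigroup is compact and positivity improving. We take the version of $\varphi$ that satisfies $\varphi=e^{\lambda_1t}T_t\varphi$ everywhere. It is bounded, and it is positive on the open set $\{V<\infty\}$. It is continuous there, being the locally uniform limit of $\mathbb E^x\varphi(X_t)$ as $t\to0$.

**One-particle estimates.** Put $f_i(z)=e^{-M_i|z|}(1+|z|)^{-5/2}$ and $f(x)=\prod_if_i(x_i)$. The Lévy density of $X^i$ is $\nu_i(z)=c_i|z|^{-2}K_2(M_i|z|)$, where $K_2$ is the Macdonald function [KSi]. We have
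$$\nu_i\wedge1\asymp f_i,\qquad f_i(z+z')\le Ce^{C|z'|}f_i(z),\qquad f_i*f_i\le Cf_i.\tag{6.1}$$
For the last bound, let $|z|\ge1$ and use the bipolar coordinates $a=|z'|$, $b=|z-z'|$. The volume element is $2\pi|z|^{-1}ab\,da\,db$. By symmetry we may assume $b\ge a$, and hence $b\ge|z|/2$. Then
$$f_i*f_i(z)\le C|z|^{-5/2}\int_0^\infty(1+a)^{-3/2}e^{-M_ia}\int_{|z|-a}^\infty e^{-M_ib}\,db\,da\le Cf_i(z).$$

Split $X^i=x_i+Y^i+Z^i$, where $Z^i$ is compound Poisson with Lévy density $\nu_i\wedge1$ and $Y^i$ has bounded jumps. Then (6.1) gives
$$\mathbb E^zf_i(X^i_t)\le Ce^{Ct}f_i(z).\tag{6.2}$$

Fix a large $\Lambda$. The function $z\mapsto\int_0^\infty e^{-\Lambda t}\mathbb E^zf_i(X_t^i)\,dt$ is continuous, positive, $\Lambda$-excessive, and at most $Cf_i$. So the entrance time $\sigma_i$ of $X^i$ into $\{|z|\le R\}$ satisfies
$$\mathbb E^ze^{-\Lambda\sigma_i}\le C_Rf_i(z).\tag{6.3}$$

Let $|z|\ge R+2$, and let $\tau_i\le\sigma_i$ be the exit time of $X^i$ from $B(z,1)$. For $v>0$,
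$$\mathbb E^ze^{-v\tau_i-\Lambda\sigma_i}\le C_R\,\mathbb E^z\big[e^{-v\tau_i}f_i(X^i_{\tau_i})\big]\le C_R'\,\frac{f_i(z)}v.\tag{6.4}$$
To see the second inequality, distinguish two kinds of exit. Exits by a jump longer than $1$ contribute at most $Cf_i(z)/v$, by the compensation formula and (6.1). For the other exits, $f_i(X^i_{\tau_i})\le Cf_i(z)$. Moreover $\mathbb E^ze^{-v\tau_i}\le C/v$, because $\mathbb P^z(\tau_i\le u)\le Cu$.

**Upper bound.** Choose $R$ so that $V-\lambda_1\ge N\Lambda+W/2$ for $|x|>R$. Let $\sigma\ge\max_i\sigma_i$ be the entrance time of $X$ into $\{|x|\le R\}$. Optional stopping gives
$$\varphi(x)\le\|\varphi\|_\infty\,\mathbb E^x\exp\Big(-\Lambda\sum_i\sigma_i-\frac12\int_0^\sigma W(X_u)\,du\Big).$$
By independence and (6.3), without any monotonicity assumption,
$$\varphi\le Cf.\tag{6.5}$$

Now let $U$ be monotone, and put $J=\{i:|x_i|\ge R+2\}$. Let $\pi$ list $J$ in order of increasing $\tau_i$, followed by the other particles. For $k\le|J|$ and $u<\tau_{\pi(k)}$, each particle $i\in\{\pi(k),\dots,\pi(N)\}$ satisfies $|X^i_u|\ge|x_i|-R-2$. Hence $W(X_u)\ge cW(x^{\pi,k-1})$, and
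$$\int_0^\sigma W(X_u)\,du\ge\frac cN\sum_{k\le|J|}\tau_{\pi(k)}\,W(x^{\pi,k-1}).$$
Sum over the possible $\pi$, and use independence, (6.3) and (6.4). For $k>|J|$ we have $W(x^{\pi,k-1})\le C$, so these factors may be inserted at the cost of a constant. This proves the upper bound in (i).

**Lower bound.** Let $\delta=\delta(x)$ be the minimum of $1$ and the distances $|x_i-x_j|$ with $\gamma_{ij}>0$. Assume $\delta>0$, fix $\pi$, and put $v_k=\delta^{-2}+W(x^{\pi,k})$. We claim, again without monotonicity, that
$$\varphi(x)\ge c\,f(x)\prod_{k=0}^{N-1}v_k^{-1}.\tag{6.6}$$

Fix once and for all $2N$ points of $\mathbb R^3$ at mutual distances at least $10$. At least $N$ of them, say $a_1,\dots,a_N$, are at distance at least $5$ from every $x_i$. For a small constant $\varepsilon$, consider the event on which:

- the first $N$ jumps of $Z=(Z^1,\dots,Z^N)$ are made by the particles $\pi(1),\dots,\pi(N)$, in this order;
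- the $k$th jump follows a holding time at most $\varepsilon/v_{k-1}$, and takes $x_{\pi(k)}+Z^{\pi(k)}$ into $B(a_k,1)$;
- $|Y_u|\le\delta/4$ for all $u\le N\varepsilon\delta^2$.

Its probability is at least $cf(x)\prod_kv_k^{-1}$. On this event, interacting particles stay at distance at least $\delta/2$ up to the $N$th jump. So $V(X_u)\le Cv_k$ between jumps $k$ and $k+1$.

At the $N$th jump the weight $\mathcal E$ is therefore at least $c$, and $X$ lies in a fixed compact subset of $\{V<\infty\}$. Optional stopping proves (6.6). The case $\delta=1$ completes the proof of (i).

**Proof of (ii).** Suppose $U(x)/|x|\to\infty$. Apply Lemma 5.1 with
$$E(s)=\{|x|\le s,\ V(x)\le s^2\}.$$
Under either hypothesis on $U$, all $v_k\le s^C$ on $E(2s)$. So $\varphi\ge s^{-C}f$ there, which gives (a). Outside $E(s)$ we have $V\ge\omega s$ with $\omega\to\infty$, which gives (b). By (6.2) and (6.5), for $x\in E(2s)$,
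$$\mathbb E^x[\mathcal E_t\varphi(X_t);\ \sigma(s)>t]\le Ce^{-\omega st}f(x)\le s^Ce^{-\omega st}\varphi(x).$$
This gives (c).

Conversely, suppose IU holds. Every $x$ lies within bounded distance of a point $x'$ with $\delta(x')=1$. For small $t$,
$$c_te^{-CtW(x)}\le T_t\mathbf 1_{B(x',1/4)}(x')\le C_t\varphi(x')\le C_te^{-c|x|},$$
where $c$ and $C$ do not depend on $t$. Hence $\liminf_{|x|\to\infty}W(x)/|x|\ge c/(Ct)$. Let $t\to0$. ∎

**Remark.** The proof of (i) uses the Lévy densities only through (6.1). Without Coulomb terms, it therefore applies to the cylindrical fractional Laplacian on $\mathbb R^N$, with $f_i(z)=(1+|z|)^{-1-\alpha}$ on $\mathbb R$. Together with Theorem 4, this extends the full theorem of [KSz], including exponentially growing potentials, to every dimension.

## 7. Formula (1.1) can fail without doubling

**Proposition 7.1.** *Let $d=2$, and let $\operatorname{supp}\mu=\{\pm\theta_1,\pm\theta_2\}$, where $\theta_1$ and $\theta_2$ make the angle $\pi/4$. There is a confining $V$ satisfying (A) such that, for every $k$, no bound $\varphi\le C\sum_{i\le k}G_i\mathbf 1_{B(0,1)}$ holds.*

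*Proof.* Let $\Phi(r)=\min\{r,1\}^4$ and $R_j=j!$. Define $W=1+V$ by
$$\log W(x)=\sum_{j\ge1}R_j\,\Phi(|x|/R_j).$$
This is a nondecreasing, unbounded, Lipschitz function of $|x|$, so (A) holds. Moreover, $R_j^{-1}\log W(R_jy)$ is at least $\Phi(|y|)$ and converges to it locally uniformly.

For $k\ge2$, let $J_k(x)$ be the infimum of $\sum_i\Phi(|y_i|)$ over paths $y_0=x,\dots,y_k=0$ whose steps are multiples of $\theta_1$ or $\theta_2$. Fix $x$ off the two lines $\mathbb R\theta_i$ with $J_2(x)<1$. Paths of cost less than $1$ stay in the unit ball, so the infimum is attained.

In an optimal path, let $y$ be the first point on one of the two lines, say on $\mathbb R\theta_2$. Then $y\ne0$, and $y$ is reached by a step parallel to $\theta_1$. End that step instead at the point of $y+\mathbb R\theta_1$ nearest the origin. Continue by alternating the two directions, always moving to the point nearest the origin.

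The successive points have norms $2^{-i/2}|y|$, $i\ge1$, so their total cost is $|y|^4/3$. After many steps, finish with two steps of arbitrarily small cost. The point $y$ alone cost $|y|^4$. Hence $J_l(x)<J_k(x)$ for some $l$.

By compactness,
$$\sum_{i\le k}G_i(R_jx,B(0,1))\le e^{-R_j(J_k(x)-o(1))}.$$
The holding-time argument in Lemma 4.1 uses only that $W$ is comparable at points a bounded distance apart. It gives $\varphi\ge c_lG_l\mathbf 1_{B(0,1)}$. Following the dilated optimal $l$-step path to within distance $1$ has probability at least $R_j^{-C}$. So
$$\varphi(R_jx)\ge e^{-R_j(J_l(x)+o(1))}.$$
Since $J_l(x)<J_k(x)$, the proposition follows. ∎
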